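# Finite mass AdS₅ solutions with SO(6) holonomy in Einstein–Yang-Mills–Chern-Simons theory and maximal gauged supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $SO(6)$ Einstein–Yang-Mills–Chern-Simons theory with negative cosmological constant has infinitely many branches of static, spherically symmetric solitons of finite mass, for all values of the couplings. This includes a vanishing Chern-Simons coefficient, for which such solutions were thought not to exist. The holonomy algebra of their gauge field is the whole of $so(6)$. We then prove that solitons with these properties also exist in five-dimensional maximal gauged supergravity, with the twenty scalars retained, and hence in type IIB supergravity. In the model without scalars we obtain finite mass black holes as well, for every Chern-Simons coefficient, under explicit conditions on the horizon radius and the gravitational coupling. No numerical input is used.

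## 1 Introduction

In four dimensions, Einstein–Yang-Mills theory with a negative cosmological constant has continuous families of solitons and hairy black holes of finite mass [1]. Five dimensions are less accommodating. There the mass of nontrivial, purely magnetic, spherically symmetric solutions diverges [2]. The same is true of the non-Abelian black holes of maximal gauged supergravity studied in [3]. A finite mass density has been obtained numerically for planar horizons [4].

Brihaye, Radu and Tchrakian [5] enlarged the gauge group to $SO(6)$ and added a Chern-Simons (CS) term with coefficient $\kappa$. In this Einstein–Yang-Mills–Chern-Simons (EYMCS) model they found numerical solitons and black holes of finite mass with anti-de Sitter (AdS) asymptotics. They found no finite mass solitons below a critical value of $\kappa$, and concluded that the CS term is indispensable. Their later work [6] concerns mainly the $SO(4)\times SO(2)$ sector without cosmological constant, including a closed form solution at one value of $\kappa$.

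The motivation in [5] was ${\cal N}=8$ gauged supergravity [7]. Its scalars cannot consistently be dropped when all the $SO(6)$ fields are excited, and the problem with scalars was left open. Supersymmetric AdS₅ solutions with $SU(2)$ instantons have since been found in a truncation of that theory [8]. There are also existence theorems for EYMCS fields driven by prescribed boundary data [9]. We know of no existence proof for finite mass solutions with full $SO(6)$ fields in either model.

We prove three results.

1. The EYMCS model has infinitely many branches of finite mass solitons for all values of its couplings. There is thus no critical value of $\kappa$, and the CS term is not needed for finite mass.
2. Maximal gauged supergravity has infinitely many one-parameter families of finite mass solitons.
3. For every $\kappa$, the EYMCS model has finite mass black holes in an explicit range of the other parameters.

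In each case the gauge field has holonomy algebra $so(6)$. The solutions lie close to AdS₅ or to the Reissner-Nordström-AdS₅ (RNAdS) black hole, and differ from the large amplitude configurations computed in [5].

The mechanisms have precedents. Scalar solitons are known to grow out of AdS normal modes [10], and this has been proved for nondegenerate modes [11]. Our first result is a bifurcation from a simple eigenvalue [12]. In supergravity the eigenvalue is triple. There we use the ideas of variational bifurcation theory [13] and of Lagrangian intersections [14], followed by a separate argument which shows that the whole gauge algebra is excited. The black holes arise as in holographic superconductors [4, 15].

Section 2 sets up the two models and solves the linearised problem. Section 3 contains the existence proofs, and Section 4 the mass and charge. Section 5 discusses what remains open.

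## 2 The model

### 2.1 The action

We set the AdS radius $\ell$ to one, absorb the gauge coupling $e$ in the gauge potential, and consider

$$
S=\int d^5x\sqrt{-g}\Big[\frac{R+12}{3\alpha^2}-\frac18T^{-1}_{AC}T^{-1}_{BD}F^{AB}_{\mu\nu}F^{CD\,\mu\nu}-\frac14{\rm tr}\big(T^{-1}D_\mu T\,T^{-1}D^\mu T\big)-{\cal V}(T)\Big]+\kappa S_{\rm CS}.
\tag{1}
$$

Here $F=dA+A\wedge A$ is an $so(6)$ curvature, $T$ is a positive symmetric unimodular $6\times6$ matrix, and

$$
{\cal V}={\rm tr}\,T^2-\tfrac12({\rm tr}\,T)^2+12 .
$$

$S_{\rm CS}$ is the $SO(6)$ Chern-Simons action, normalised by (4) below. We treat two models together.

* In the **EYMCS model**, $T=1$ is fixed and is not varied. This is the theory of [5], with $\alpha^2=16\pi G/(3e^2)$.
* In the **model with scalars**, $T$ is dynamical. For $\alpha^2=1/3$ and one particular $\kappa$, (1) is the action of [7]. That action is a consistent truncation of maximal gauged supergravity, and its solutions lift on $S^5$ to type IIB supergravity [7, 17].

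### 2.2 The spherically symmetric Ansatz

The metric is

$$
ds^2=\frac{dr^2}{N}+r^2d\Omega_3^2-N\sigma^2dt^2,\qquad N=1+r^2-\frac{m(r)}{r^2}.
\tag{2}
$$

Split the $SO(6)$ index into two triplets, $A=(i,a)$. Let $\vartheta^i$ be an orthonormal coframe on the unit $S^3$, with spin connection $\omega^{ij}$. Let $e_1,e_2,e_3$ be the basis of the second triplet, and write $\hat\chi u=\chi\times u$. We take

$$
A^{ij}=\omega^{ij},\qquad A^{ia}=\phi^a\vartheta^i,\qquad A^{ab}=\hat\chi^{ab}dt,\qquad T={\rm diag}(X{\bf 1}_3,Y),
$$

$$
\phi=w\,e_3+\tilde w\,e_1,\qquad \chi=Ve_3+\tilde Ve_1,\qquad Y_{12}=Y_{23}=0,
\tag{3}
$$

with all functions depending on $r$. For $T=1$ this is the four-function Ansatz of [5], written in the vector representation.

We parametrise the scalars by $\tau=\log T=\sum s_{kl}\Lambda_{kl}$, where

$$
\Lambda_{00}={\rm diag}(1,1,1;-2,-2,1),\qquad \Lambda_{02}={\rm diag}(1,1,1;0,0,-3),
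$$

$$
\Lambda_{11}=e_1\otimes e_3+e_3\otimes e_1,\qquad \Lambda_{20}={\rm diag}(0,0,0;1,-1,0).
$$

The label $k$ is the charge under $\hat e_3$, and $l$ is the orbital angular momentum.

The curvature is

$$
F^{ij}=(1-|\phi|^2)\,\vartheta^i\wedge\vartheta^j,\qquad
F^{ia}=(\phi'dr+\chi\times\phi\,dt)^a\wedge\vartheta^i,\qquad
F^{ab}=\hat\chi'^{ab}dr\wedge dt .
$$

The angular part of $DT$ is $DT^{ia}=v^a\vartheta^i$, with $v=(Y-X)\phi$. Up to a total derivative, minus the reduced Lagrangian is therefore

$$
L=-\frac{\sigma m'}{\alpha^2}+\sigma NK+\sigma U-\frac{K_e}{\sigma}-\frac{U_e}{\sigma N}-12\kappa(|\phi|^2-1)\,\chi\cdot\phi',
\tag{4}
$$

where

$$
\begin{aligned}
K&=\frac{3r}{2X}\,\phi'\cdot Y^{-1}\phi'+\frac{r^3}{4}{\rm tr}(T^{-1}T')^2,\\
U&=\frac{3(|\phi|^2-1)^2}{2rX^2}+\frac{3r}{2X}\,v\cdot Y^{-1}v+r^3{\cal V},\\
K_e&=\frac{r^3X^3}{2}\,\chi'\cdot Y\chi',\\
U_e&=\frac{3r}{2X}\,(\chi\times\phi)\cdot Y^{-1}(\chi\times\phi)+\frac{r^3}{4}{\rm tr}\big(Y^{-1}[\hat\chi,Y]\big)^2 .
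\end{aligned}
$$

The following criterion tells us when the gauge field does not reduce to a subalgebra.

**Lemma 1.** *Suppose that $\phi\cdot\chi\not\equiv0$, and that the vectors $\phi(r),\chi(r)$ do not all lie on one fixed line through the origin. Then the holonomy algebra $\mathfrak h$ is $so(6)$.*

*Proof.* Because of the symmetries and $A_r=0$, the algebra $\mathfrak h$ is the same at every point in the gauge (3). It contains the curvature components and is normalised by the components of $A$. Let $\Sigma_{AB}$ be the generators, and set

$$B=\{u\in\mathbb R^3:\ u^a\Sigma_{ia}\in\mathfrak h\text{ for all }i\}.$$

This subspace contains $\phi'$ and $\chi\times\phi$, so it is nonzero by the hypotheses. Commutators then give $\Sigma_{ij}\in\mathfrak h$. Commuting with the components of $A$ gives $\phi(r)\in B$ and $\chi(r)\times B\subset B$.

If $\dim B=1$, both vectors lie on the line $B$. If $\dim B=2$, then $\chi\perp B$, so $\phi\cdot\chi\equiv0$. Hence $B=\mathbb R^3$, and the $\Sigma_{ia}$ generate $so(6)$. ∎

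### 2.3 The equations and boundary conditions

$L$ is invariant under constant rotations about $e_2$. Let $J$ be the corresponding first integral. For $T=1$,

$$
J=3r\sigma N(w\tilde w'-\tilde ww')-\frac{r^3}{\sigma}(V\tilde V'-\tilde VV')-12\kappa(w\tilde V-\tilde wV)(|\phi|^2-1).
\tag{5}
$$

The five-dimensional field equations are equivalent to the Euler–Lagrange equations of $L$ together with $J=0$.

To see this, note that the equations, including the CS term, are covariant under a reversal of orientation combined with an element of $O(6)$ of determinant $-1$. The Ansatz is invariant under time translations, under $O(4)$, and under $t\to-t$ combined with $e_2\to-e_2$. The only other fields with these symmetries are $A_r^{13}$ and the radius function of the three-sphere. The equation for $A_r^{13}$ is $J=0$, and that for the radius follows from the Bianchi identity. For $T=1$ we recover exactly the equations and constraint of [5].

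We impose the following boundary conditions. In each case the unknown functions, including $\sigma$, are to be analytic in the indicated variable $x$ at $x=0$.

**Regular centre.** With $x=r^2$, and up to a constant rotation about $e_2$,

$$
w=1+xf_1,\quad \tilde w=r^3f_2,\quad V=f_3,\quad \tilde V=rf_4,\quad s_{kl}=r^lf_{kl},\quad m=x^2\mu .
\tag{6}
$$

**Infinity.** With $x=r^{-2}$,

$$
\phi=e_3+xf_\phi,\quad \chi=\Phi e_3+xf_\chi,\quad \tau=xf_\tau,\quad m=M+O(x),\quad \sigma(\infty)=1 .
\tag{7}
$$

Thus $M$ is finite, the boundary gauge field is flat, and the scalars have their normalisable fall-off without logarithms.

**Nonextremal horizon** (EYMCS model only). With $x=r-r_h$,

$$
N=x\,\bar N,\qquad \bar N(0)>0,\qquad \chi=x\,\psi .
\tag{8}
$$

Both (6) and (8) imply $J=0$. A *soliton* is a solution with $N,\sigma>0$ which obeys (6) and (7). A *black hole* obeys (8) and (7), with $N,\sigma>0$ outside the horizon.

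We call $\tilde w,\tilde V,s_{11}$ the *odd* fields. Reversing their signs is a symmetry of $L$. When they vanish there is a second symmetry, $s_{20}\to-s_{20}$, which is the rotation by $\pi/2$ about $e_3$.

### 2.4 Particular cases and their linear modes

The backgrounds we need have $\phi=e_3$, $\chi=V_0e_3$, $T=1$, $\sigma=1$ and

$$
V_0=\Phi\Big(1-\frac{r_h^2}{r^2}\Big),\qquad
N=\Big(1-\frac{r_h^2}{r^2}\Big)\Big(r^2+1+r_h^2-\frac{\alpha^2\Phi^2r_h^2}{r^2}\Big).
\tag{9}
$$

We take $\Phi\ge0$ and write $\Pi=r^3V_0'=2\Phi r_h^2$. For $r_h=0$ this is AdS₅ with a flat connection, which solves both models. For $r_h>0$ it is the RNAdS solution of the EYMCS model, nonextremal when

$$\Phi<\Phi_{\rm ext}=\frac{\sqrt{1+2r_h^2}}{\alpha}.$$

A *mode* is a solution of the linearised equations which obeys the linearised boundary conditions at both ends, at fixed $\Phi$ and $r_h$. The linearised equations split into sectors.

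**The sector $(\delta w,\delta V,\delta m,\delta\sigma)$.** One has

$$(rN\delta w')'=\Big(\frac4r+\frac{8\kappa\Pi}{r^3}\Big)\delta w .$$

If $\kappa\Pi\ge0$, multiplying by $\delta w$ and integrating gives $\delta w=0$. The remaining equations give in turn $\delta\sigma'=0$, $(r^3\delta V')'=0$ and $\delta m'=0$. With the boundary conditions, this sector has no nonzero mode.

**The sector $(\tilde w,\tilde V)$.** Put $c=\tilde V-V_0\tilde w$ and $E=r^3(\tilde V'-V_0'\tilde w)$. The equations, which do not contain $\kappa$, are

$$
(rN\tilde w')'=\frac{rV_0c}{N},\qquad (r^3\tilde V')'=\frac{3rc}{N},
$$

and they give

$$
J=3rN\tilde w'-V_0E+\Pi c,\qquad E'=\frac{3rc}{N}-\Pi\tilde w',\qquad c'=\frac{E}{r^3}-V_0\tilde w' .
\tag{10}
$$

Set $J=0$ and eliminate $\tilde w'$. With $\Delta=9r^2+\Pi^2$ and $P=3rN/\Delta$, we find

$$
c=PE'+\frac{\Pi V_0}{\Delta}E,\qquad
(PE')'=\frac{3r}{\Delta}\Big(\frac{3}{r^2}+\frac{6\Pi V_0}{\Delta}-\frac{V_0^2}{N}\Big)E .
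\tag{11}
$$

Conversely, a solution $E$ of (11) determines $\tilde w$ and $\tilde V$, once $\tilde w(\infty)=0$ is imposed.

On AdS₅, let $z=r^2/(1+r^2)$. The solution regular at the centre is

$$E=z^{3/2}\,{}_2F_1\Big(\frac{3-\Phi}2,\frac{3+\Phi}2;3;z\Big).$$

It diverges logarithmically at $z=1$ unless the series terminates. So this sector has a mode precisely when

$$
\Phi=\Phi_n=3+2n,\qquad E_n=z^{3/2}\,{}_2F_1(-n,n+3;3;z),\qquad n=0,1,\dots
\tag{12}
$$

We call it the *vector mode*.

**The scalars on AdS₅.** Using ${\cal V}=-{\rm tr}\,\tau^2+O(\tau^3)$, the quadratic Lagrangian for the previous sector and the scalars is

$$
L_2=\frac32rN\tilde w'^2-\frac{r^3}{2}\tilde V'^2-\frac{3r}{2N}(\tilde V-\Phi\tilde w)^2
+\frac{r^3}{4}\sum{\rm tr}\Lambda_{kl}^2\Big[Ns_{kl}'^2+\Big(\frac{l(l+2)}{r^2}-4-\frac{k^2\Phi^2}{N}\Big)s_{kl}^2\Big].
\tag{13}
$$

The solutions regular at the centre are

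$$
s_{kl}=z^{l/2}(1-z)\,{}_2F_1\Big(\frac{2+l-k\Phi}{2},\frac{2+l+k\Phi}{2};l+2;z\Big).
\tag{14}
$$

They obey (7) precisely when $k\Phi-l-2$ is a nonnegative even integer.

The space ${\cal K}$ of modes at $\Phi=\Phi_n$ is therefore one-dimensional in the EYMCS model. With scalars it is three-dimensional, spanned by the vector mode, an $s_{11}$ mode and an $s_{20}$ mode. The $s_{11}$ mode contains a Jacobi polynomial of degree $n$, so it has $n$ simple zeros in $0<r<\infty$.

## 3 Existence results

### 3.1 Local solutions

We use a variant of the standard local existence theory for such equations [16]. A dot denotes $d/dx$.

**Lemma 2.** *Consider a system of equations for unknowns $u_j(x)$, each of first or second order. Assume that the equations are analytic in $x$, in the unknowns and in their derivatives up to those orders, and that they have a solution analytic at $x=0$. Suppose that the linearisation about it, multiplied by an invertible analytic matrix, reads ${\cal D}_ju_j=R_j$, where ${\cal D}_ju$ has the order of $u_j$ and is one of*

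$$
\text{(a) } x\ddot u+\lambda\dot u,\qquad \text{(b) } \dot u,\qquad \text{(c) } \Big(x\frac{d}{dx}+\lambda\Big)u\ \text{ or }\ \Big(x\frac d{dx}+\lambda\Big)^2u,\qquad \lambda>0 .
$$

*Suppose that each $R_j$ is a combination, with analytic coefficients, of the unknowns and of the terms $x\dot u_k$ for second order unknowns. Suppose finally that in equations of type (c), the coefficients in $R_j$ of terms containing type (c) unknowns vanish at $x=0$.*

*Then the nonlinear system has a family of nearby analytic solutions, parametrised analytically by the values $u_j(0)$ of the unknowns of types (a) and (b), and by any analytic parameters in the equations. Varying the values $u_j(0)$ gives all analytic solutions of the linearised system.*

*Proof.* Let ${\cal A}_k$ be the space of series $\sum a_jx^j$ with norm $\sum(1+j)^k|a_j|\varrho^j$, for a small $\varrho>0$. Put each unknown of order $k$ in ${\cal A}_k$. Since ${\cal A}_0$ is a Banach algebra, the equations define an analytic map into a product of copies of ${\cal A}_0$. Append to this map the prescribed values $u_j(0)$.

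The operators ${\cal D}_j$, together with these values, form an isomorphism, as their action on monomials shows. The $R_j$ are compact, because ${\cal A}_1\subset{\cal A}_0$ is compact. So the linearised map is Fredholm of index zero.

It is also injective. For an unknown of type (a) or (b), the Taylor coefficient of degree $j\ge1$ is determined by coefficients of lower degree. For one of type (c), it is determined by those of lower degree and by the degree $j$ coefficients of types (a) and (b). The analytic implicit function theorem now applies. ∎

We check the hypotheses at each end, linearising about (9).

**The centre.** Use Cartesian coordinates $y^I$ on $\mathbb R^4$, and the gauge in which the connection with $\phi=e_3$, $\chi=0$ vanishes. Up to signs, (6) becomes

$$
A^{IJ}=f_1(y^Idy^J-y^Jdy^I),\quad A^{I5}=f_2(x\,dy^I-y^I\,y\cdot dy),\quad A^{56}=f_3\,dt,\quad A^{I6}=f_4\,y^Idt .
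$$

The components of $\tau$ are linear in the $f_{kl}$, with coefficients polynomial in $y$. The inverse spatial metric is $\delta^{IJ}+(1-\mu)y^Iy^J$. All fields are thus analytic at $y=0$.

The Cartesian field equations are $O(4)$-covariant tensors. They are analytic in $y$, in the unknowns and in their $x$-derivatives. By Taylor expansion in $y$, each is a combination of products of $y^I$ and $\delta^{IJ}$, with coefficients analytic in $x$, the unknowns and their derivatives. We use these coefficients as our equations, omitting the radial Yang-Mills and angular Einstein components as in Section 2.3.

On linearising, $f_1,f_3,f_4,f_{kl}$ are of type (a), with $\lambda=3,2,3,l+2$ respectively, and $\sigma$ is of type (b). The other two equations are of type (c):

$$
\Big(x\frac d{dx}+2\Big)\mu=0,\qquad
\Big(x\frac d{dx}+\frac32\Big)^2f_2=\frac{\Phi\,(f_4-\Phi xf_2)}{4N^2}-\frac xN\Big(x\dot f_2+\frac32f_2\Big).
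$$

Including the rotation angle, we obtain a family with $d$ parameters. Here $d=5$ in the EYMCS model and $d=9$ with scalars.

**Infinity.** Let $O_j$ denote $r^j$ times an analytic function of $x$, the unknowns and their $x$-derivatives. Inserting (7) in (4) gives

$$
\frac{\partial L}{\partial\phi'},\ \frac{\partial L}{\partial\chi'}=O_0,\qquad
\frac{\partial L}{\partial\phi},\ \frac{\partial L}{\partial\chi}=O_{-3},
$$

$$
\frac{\partial L}{\partial\tau'}=-\sigma r^2f_\tau+O_0,\qquad
\frac{\partial L}{\partial\tau}=-2\sigma rf_\tau+O_{-1}.
\tag{15}
$$

The gauge field equations are therefore $O_{-3}$. The leading terms of the scalar equation cancel, so that equation is $O_{-1}$.

The terms $\pm r^{-1}{\rm tr}f_\tau^2$ also cancel in $NK+U$. Hence

$$
m'=\alpha^2\Big(NK+U+\frac{K_e}{\sigma^2}+\frac{U_e}{\sigma^2N}\Big)=O_{-3},\qquad
\sigma'=\frac{\alpha^2}{r^2}\Big(\sigma K+\frac{U_e}{\sigma N^2}\Big)=O_{-5}.
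\tag{16}
$$

Multiplying the scalar equation by $r$ and the others by $r^3$ gives an analytic system. In its linearisation $f_\phi,f_\chi,f_\tau$ are of type (a), with $\lambda=2,2,1$, and $m,\sigma$ are of type (b). At fixed $\Phi$ and $\sigma(\infty)=1$ there are again $d$ parameters.

**The horizon.** $U_e$ is quadratic in $\chi=x\psi$, so the factors of $1/N$ cause no singularity in the equations. Here $\phi$ and $\psi$ are of type (a), with $\lambda=1,2$. The function $\sigma$ is of type (b), and $\bar N$ is of type (c), with $\lambda=1$. There are five parameters.

Local solutions close to (9) extend, with $N,\sigma>0$, to any fixed radius $r_1>r_h$, and depend analytically on their parameters. It remains to match them there.

### 3.2 Regular configurations

#### 3.2.1 Reduction to a function of the modes

For a mode $\xi\in{\cal K}$ define

$$
|\xi|^2=-\int_0^\infty\partial_\Phi L_2\,dr
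=\Phi_n\int_0^\infty\Big(\frac{E^2}{3rN}+\frac{r^3}{2N}\sum k^2\,{\rm tr}\Lambda_{kl}^2\;s_{kl}^2\Big)dr .
\tag{17}
$$

For the second equality, the vector part of $\partial_\Phi L_2$ is $3rc\tilde w/N=E'\tilde w$. We integrated this by parts and used $\tilde w'=\Phi E/(3rN)$. Thus (17) is a Euclidean norm on ${\cal K}$.

**Proposition.** *Near $(0,\Phi_n)\in{\cal K}\times\mathbb R$ there are an analytic function $W(\xi,\Phi)$ and an analytic family of solutions regular at the centre, with the following properties.*

1. *On bounded intervals of $r$, the solution differs from AdS₅ with potential $\Phi$ by $\xi+O(|\xi|^2+|\xi||\Phi-\Phi_n|)$.*
2. *If $\partial_\xi W=0$, the solution extends to a soliton with potential $\Phi$.*
3. *$W=-(\Phi-\Phi_n)|\xi|^2+O\big((\Phi-\Phi_n)^2|\xi|^2+|\xi|^3\big)$.*
4. *The family is equivariant, and $W$ is invariant, under the discrete symmetries of Section 2.3.*

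*Proof.* Let $q=(\phi,\chi,\tau,m)$ and $p=\partial L/\partial q'$, so that $p_m=-\sigma/\alpha^2$. The point $Z=(q,p)\in\mathbb R^{2d}$ at $r=r_1$ determines a solution. For two linear perturbations of the same solution, the symplectic product

$$\Omega=\delta_1p\cdot\delta_2q-\delta_2p\cdot\delta_1q$$

does not depend on $r$.

Write the two local families as $Z_0(a,\Phi)$ and $Z_\infty(b,\Phi)$, with $a,b\in\mathbb R^d$ measured from their AdS₅ values. Both are immersions at fixed $\Phi$, and $\Omega$ vanishes on each of them. At the centre this holds because $\delta q$ and $\delta\sigma$ are bounded, while $\delta m$ and the matter momenta tend to zero. At infinity, (7) and (15) show that only the scalar terms can have a nonzero limit, and they cancel on antisymmetrisation. Both families are therefore Lagrangian submanifolds.

We must solve $G=Z_0-Z_\infty=0$. At $a=b=0$, $\Phi=\Phi_n$, the kernel of $\partial_{a,b}G$ is ${\cal K}$, which we identify with the intersection of the two tangent spaces. Its range is their sum, which is the $\Omega$-orthogonal complement of ${\cal K}$. Any complement ${\cal C}$ of the range is therefore paired nondegenerately with ${\cal K}$ by $\Omega$.

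Choose ${\cal C}$, and a complement of the kernel, separately in each sector of Section 2.4, counting each $s_{kl}$ as a sector. The implicit function theorem solves the condition $G\in{\cal C}$ for $(a,b)$ as analytic functions of $(\xi,\Phi)$, which vanish at $\xi=0$. This gives the family and property 1.

At fixed $\Phi$, consider the one-form on ${\cal K}$

$$
\beta=\tfrac12\,\Omega\big(Z_0-Z_\infty,\ d_\xi Z_0+d_\xi Z_\infty\big).
$$

The cross terms cancel in its exterior derivative, leaving $d\beta=Z_0^*\Omega-Z_\infty^*\Omega=0$. Hence $\beta=d_\xi W$, with $W(0,\Phi)=0$. Since $G\in{\cal C}$, the nondegenerate pairing shows that, near $(0,\Phi_n)$, $\beta=0$ implies $G=0$. This is property 2. The symmetries preserve $\Omega$ and act by a sign on each sector, which gives property 4.

For property 3, note first that $\beta=0$ at $\xi=0$. Let $\zeta_0(\Phi)$ and $\zeta_\infty(\Phi)$ be the derivatives of $Z_0$ and $Z_\infty$ there, in a direction $\xi$. The Hessian of $W$ in this direction is $\Omega(\zeta_0,\zeta_\infty)$. At $\Phi_n$ both vectors equal the mode $\xi$, so the Hessian vanishes. Its $\Phi$-derivative there is

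$$\Omega(\partial_\Phi\zeta_0,\xi)-\Omega(\partial_\Phi\zeta_\infty,\xi).$$

Differentiating the linear equations with respect to $\Phi$ gives

$$
\frac{d}{dr}\,\Omega(\partial_\Phi\zeta,\zeta)=2\,\partial_\Phi L_2(\zeta).
$$

Integrate this over $(0,r_1)$ for $\zeta_0$, and over $(r_1,\infty)$ for $\zeta_\infty$. The terms at $0$ and $\infty$ vanish as before. The derivative of the Hessian is thus $2\int_0^\infty\partial_\Phi L_2\,dr=-2|\xi|^2$. ∎

#### 3.2.2 The EYMCS model

**Theorem 1.** *Let $\alpha>0$, $\kappa\in\mathbb R$ and $n\ge0$ be arbitrary. The EYMCS model has an analytic family of solitons, parametrised by a small number $\epsilon$, which leaves AdS₅ along the vector mode (12) and has $\Phi=3+2n+O(\epsilon^2)$. For $\epsilon\ne0$ the holonomy algebra is $so(6)$.*

*Proof.* Write $\xi=\epsilon\,\xi_*$, where $\xi_*$ is the mode with $E=E_n$. Then $\epsilon^{-1}\partial_\epsilon W$ is analytic and even in $\epsilon$. At $(0,\Phi_n)$ it vanishes, and its $\Phi$-derivative is $-2|\xi_*|^2\neq0$. Its zero set is therefore an analytic curve $\Phi=\Phi_n+O(\epsilon^2)$, which consists of solitons.

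For small $\epsilon\ne0$ we have $\tilde w\not\equiv0$, while $\phi\to e_3$ and $\phi\cdot\chi\to\Phi\ne0$ at infinity. Lemma 1 applies. ∎

#### 3.2.3 Maximal gauged supergravity

**Theorem 2.** *Consider the model with scalars for any $\alpha>0$ and $\kappa$, in particular for the supergravity values. For each $n\ge1$ and each sufficiently small $\delta>0$ it has a soliton with $\Phi=3+2n+O(\delta)$ and holonomy algebra $so(6)$. Different values of $\delta$ give different solitons, which tend to AdS₅ as $\delta\to0$.*

*Proof.* Let $\xi_1,\xi_2,\xi_3$ be orthonormal coordinates on ${\cal K}$ along the vector, $s_{11}$ and $s_{20}$ modes.

*Step 1: reduction to a sphere.* For $\nu$ on the unit sphere $S^2\subset{\cal K}$, put

$$
H(\rho,\Phi,\nu;\delta)=\delta^{-2}W(\delta\rho\nu,\Phi)+\Phi-\Phi_n .
$$

This is analytic at $\delta=0$, where it equals $(\Phi-\Phi_n)(1-\rho^2)+O((\Phi-\Phi_n)^2)$. As a function of $(\rho,\Phi)$, it then has a nondegenerate critical point at $(1,\Phi_n)$. For small $\delta$, the equations $\partial_\rho H=\partial_\Phi H=0$ therefore have a locally unique solution

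$$\rho=1+O(\delta),\qquad \Phi=\Phi_n+O(\delta),$$

which is smooth in $\nu$, with estimates uniform on $S^2$.

Let $h_\delta(\nu)$ be the resulting value of $H$. At a critical point of $h_\delta$ we have $\partial_\xi W=0$, and hence a soliton. The soliton determines $\delta$, since $\partial_\Phi H=0$ reads $\delta^2=-\partial_\Phi W$.

*Step 2: a soliton with nonzero odd fields.* By property 4, $W(0,0,\xi_3,\Phi)$ is even in $\xi_3$. So $h_\delta$ takes the same value at the two poles $\nu=(0,0,\pm1)$. It follows that $h_\delta$ attains its maximum or its minimum at some other point.

We choose the soliton belonging to such a point. It has $\eta=(\xi_1^2+\xi_2^2)^{1/2}>0$. The odd fields of the family vanish when $\xi_1=\xi_2=0$, by property 4. So, in $C^1$ on compact intervals,

$$
(\tilde w,\tilde V)=\xi_1\,(\text{vector mode})+O(\delta\eta),\qquad
s_{11}=\xi_2\,(s_{11}\text{ mode})+O(\delta\eta).
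\tag{18}
$$

*Step 3: the holonomy.* Suppose that the holonomy algebra is not $so(6)$. By Lemma 1 and (7), $\tilde w\equiv\tilde V\equiv0$. Then (18) gives $\xi_1=O(\delta\eta)$. Hence $\xi_2\neq0$, and $s_{11}/\xi_2$ is within $O(\delta)$ of the $s_{11}$ mode in $C^1$.

Since $n\ge1$, the function $s_{11}$ has a simple zero $r_0$ close to a fixed zero of that mode. So does $Y_{13}$, which is $s_{11}$ times a positive function.

Now use the Gauss law, the Euler–Lagrange equation for $\chi$:

$$
\Big(\frac{r^3X^3}{\sigma}\,Y\chi'\Big)'=\frac1{\sigma N}\frac{\partial U_e}{\partial\chi}+12\kappa(|\phi|^2-1)\phi' .
\tag{19}
$$

The first term of $U_e$ does not contribute, because $\chi\times\phi=0$. At $r_0$ the matrix $Y$ is diagonal, so

$${\rm tr}\big(Y^{-1}[\hat e_1,Y]\,Y^{-1}[\hat e_3,Y]\big)=0 .$$

The $e_1$ component of (19) at $r_0$ thus reduces to $Y_{13}'(r_0)V'(r_0)=0$. Hence $V'(r_0)=0$.

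Integrating the $e_3$ component of (19) from $0$ to $r_0$ now gives

$$
0=\int_0^{r_0}\frac{r^3V}{2\sigma N}\,{\rm tr}\big(Y^{-1}[\hat e_3,Y]\big)^2\,dr+4\kappa\,(w-1)^2(w+2)\Big|_{r_0}.
\tag{20}
$$

Here $V=\Phi_n+O(\delta)$ is positive, and the trace is at least a positive constant times $s_{11}^2+s_{20}^2$. Also $\xi_1=O(\delta^2)$, so $\xi_2^2+\xi_3^2=\delta^2(1+O(\delta))$. By property 1, the integral is at least a positive constant times $\delta^2$.

No mode has a $\delta w$ component, so $w-1=O(\delta^2)$ and the last term of (20) is $O(\delta^4)$. This is a contradiction for small $\delta$. ∎

The metric, gauge field and positive matrix $T$ of these solitons are analytic on $\mathbb R\times\mathbb R^4$. At the supergravity couplings, the formulae of [7] lift them to smooth, horizonless solutions of type IIB supergravity which approach AdS₅×S⁵.

### 3.3 Black holes

The map $(\chi,\kappa)\to(-\chi,-\kappa)$ preserves the equations, so we may take $\kappa\ge0$.

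Fix $r_h>0$. Call $\Phi_*\in(0,\Phi_{\rm ext})$ a *branch point* if, for every small amplitude $\epsilon\neq0$, there is a black hole with horizon radius $r_h$ and holonomy algebra $so(6)$, and these tend to the RNAdS solution with potential $\Phi_*$ as $\epsilon\to0$.

**Theorem 3.** *In the EYMCS model the following statements hold for every $\kappa\ge0$.*

*(a) There are infinitely many branch points, accumulating at $\Phi_{\rm ext}$, if*

$$
\frac1{\alpha^2}>\frac{(1+3r_h^2)(4+3r_h^2)}{r_h^2(1+2r_h^2)}=\frac92+\frac4{r_h^2}+\frac{5}{2+4r_h^2}.
\tag{21}
$$

*(b) If $\alpha<1/3$, there is a branch point for every sufficiently small $r_h$.*

Condition (21) holds for any given $r_h$ when $\alpha$ is small enough. It holds for all large $r_h$ when $\alpha^2<2/9$.

*Proof.* Let $E_h$ and $E_\infty$ be the solutions of (11) which are analytic at the horizon and at infinity respectively, and equal to one there. Their Wronskian

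$${\cal W}(\Phi)=P(E_hE_\infty'-E_\infty E_h')$$

is analytic on $[0,\Phi_{\rm ext})$.

*Step 1: each sign change of ${\cal W}$ is a branch point.* Matching the horizon family to the family at infinity gives ten equations for ten parameters. Their Jacobian at the RNAdS solution has two blocks. The block for $(\delta w,\delta V,\delta m,\delta\sigma)$ is invertible by Section 2.4.

In the other block use the coordinates $(\tilde w,J,E,c)$ at $r_1$. The solutions regular at the horizon are spanned by the rotation $(1,0,0,0)$ and by $(*,0,E_h,c_h)$.

At infinity, write $\tilde w\simeq\tilde w_2/r^2$ and $\tilde V\simeq\tilde q/r^2$. Then $J=2\Phi\tilde q-6\tilde w_2$ and $E(\infty)=-2\tilde q$. So the solutions regular there are spanned by $(*,1,*,*)$ and $(*,0,E_\infty,c_\infty)$.

The Jacobian determinant is thus a nonvanishing multiple of $E_hc_\infty-E_\infty c_h={\cal W}$. At a zero $\Phi_*$ of ${\cal W}$, the kernel is one-dimensional.

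Let $\epsilon$ be a coordinate along that kernel, and solve nine of the equations by the implicit function theorem. The last equation has the form $\epsilon\,g(\epsilon,\Phi)=0$. Here $g(0,\Phi)$ is a Schur complement of the Jacobian, hence a nonvanishing multiple of ${\cal W}(\Phi)$. If ${\cal W}$ changes sign at $\Phi_*$, the intermediate value theorem gives a zero $\Phi(\epsilon)\to\Phi_*$ of $g$ for every small $\epsilon$. The odd fields are nonzero for $\epsilon\ne0$, so Lemma 1 applies.

*Step 2: counting sign changes.* Suppose that $E_\infty$ has $j\geq1$ zeros in $r>r_h$ for some $\bar\Phi<\Phi_{\rm ext}$. We claim that ${\cal W}$ changes sign at least $j$ times in $(0,\bar\Phi)$.

Choose $r_1$ below these zeros. Introduce Prüfer angles by $(E,PE')\propto(\sin\theta,\cos\theta)$, with $\theta_h(r_h)=\theta_\infty(\infty)=\pi/2$. Then ${\cal W}$ is a positive multiple of $\sin\Theta$, where $\Theta=\theta_h(r_1)-\theta_\infty(r_1)$ is continuous in $\Phi$.

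At $\Phi=0$ the coefficient on the right of (11) is positive. So $0<\theta_h<\pi/2<\theta_\infty<\pi$, and $\Theta<0$.

As $r$ increases, a Prüfer angle crosses multiples of $\pi$ only upwards. At $\bar\Phi$ we therefore have $\theta_h(r_1)>0$ and $\theta_\infty(r_1)<-(j-1)\pi$. Hence $\Theta$ crosses each of $0,\pi,\dots,(j-1)\pi$, which proves the claim.

*Step 3: part (a).* At $\Phi=\Phi_{\rm ext}$,

$$
N=\frac{(r^2-r_h^2)^2(r^2+1+2r_h^2)}{r^4},\qquad \frac{V_0^2}{N}=\frac{\Phi_{\rm ext}^2}{r^2+1+2r_h^2}.
$$

The horizon is a regular singular point of (11), whose exponents $\gamma$ satisfy

$$
4(1+3r_h^2)\,\gamma(\gamma+1)=3-\frac{r_h^2(1+2r_h^2)}{\alpha^2(1+3r_h^2)} .
$$

They are nonreal precisely when (21) holds. In that case $E_\infty$ has infinitely many simple zeros.

On compact subsets of $r>r_h$, the function $E_\infty$ depends continuously on $\Phi$ up to $\Phi_{\rm ext}$. Its number of zeros therefore tends to infinity as $\Phi\to\Phi_{\rm ext}$. Step 2 gives infinitely many sign changes of ${\cal W}$. By analyticity they can accumulate only at $\Phi_{\rm ext}$.

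*Step 4: part (b).* Fix $\bar\Phi\in(3,1/\alpha)$, which is below $\Phi_{\rm ext}$ for every $r_h$. We show that $E_\infty$ has a zero when $r_h=0$.

Otherwise $E_\infty>0$. Compare it with the solution $E_0=z^{3/2}$ for $\Phi=3$. The function $u=P(E_0E_\infty'-E_\infty E_0')$ satisfies

$$u'=-\frac{\bar\Phi^2-9}{3rN}\,E_0E_\infty<0,\qquad u(\infty)=0 .$$

Near $r=0$, the derivative $(E_\infty/E_0)'=u/(PE_0^2)$ is then at least a positive constant times $r^{-5}$. This forces $E_\infty/E_0\to-\infty$ as $r\to0$, a contradiction.

The zero is simple, so it persists for small $r_h>0$. Steps 1 and 2 then apply. ∎

Since $E_h(r_h)\ne0$, the vectors $\chi'(r_h)$ and $\phi(r_h)$ of these black holes are not parallel. They are therefore not covered by the near-horizon expansion used in [5], in which those vectors are parallel.

## 4 Global charges

All the solutions above obey (7), with $\sigma=1+O(r^{-4})$ by (16). The logarithmic counterterm introduced in [5] is not needed. In the EYMCS model the mass above that of AdS₅ is $3\pi M/(8G)$, and we measure the electric charge by $Q=\lim r^3V'$.

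For the solitons of Theorem 1, both quantities are explicit at leading order. Contracting (19) with $\phi$ and integrating gives

$$
Q=\int_0^\infty\frac{r^3}{\sigma}\,\phi'\cdot\chi'\,dr ,
$$

since the CS contribution is the total derivative of $3\kappa(|\phi|^2-1)^2$. The normalisation of the Jacobi polynomials gives

$$
I_n=\int_0^\infty\frac{E_n^2}{3rN}\,dr=\frac{2}{3(2n+3)(n+1)^2(n+2)^2}.
$$

At order $\epsilon^2$ we have $Q=\epsilon^2\Phi_nI_n$. From (16) and (11), at the same order,

$$
M=\frac{\alpha^2\epsilon^2}{2}\int_0^\infty\Big(\frac{\Phi_n^2E_n^2}{3rN}+\frac{E_n^2}{r^3}+\frac{NE_n'^2}{3r}\Big)dr=\alpha^2\epsilon^2\Phi_n^2I_n .
$$

Both are even in $\epsilon$, so

$$
Q=\frac{2\epsilon^2}{3(n+1)^2(n+2)^2}+O(\epsilon^4),\qquad M=\alpha^2(3+2n)\,Q+O(Q^2).
\tag{22}
$$

The mass and charge can thus be arbitrarily small. By contrast, the charge of the $SU(2)\times U(1)$ solitons of [5] is fixed by $\kappa$.

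On the lowest branch, with $z=r^2/(1+r^2)$,

$$
\tilde w=\frac\epsilon3(z^{3/2}-1)+O(\epsilon^3),\qquad
\tilde V=\epsilon(z^{1/2}-1)+O(\epsilon^3),\qquad
m=\frac{\alpha^2\epsilon^2}{2}z^2+O(\epsilon^4).
$$

## 5 Further remarks

The solutions with $\kappa=0$ do not conflict with the no-go theorems of [2], which assume a purely magnetic field. A time-dependent gauge rotation about $e_3$ removes the boundary value of $A_t$ and makes the odd fields oscillate with frequency $\Phi$. The solitons are thus boson stars made of the gauge field itself. Their size is set by the AdS radius, and no higher order term is needed to balance the Yang-Mills energy.

Our theorems are local in the amplitude. They do not determine how far the branches extend, whether they join the numerical branches of [5], or whether they are stable.

In supergravity, Steps 1 and 2 of the proof of Theorem 2 also give solitons for $n=0$. Step 3 uses a node of the scalar mode, so we have not determined their holonomy. We have also not shown that the solitons of Theorem 2 can be chosen to depend continuously on $\delta$.

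Theorem 3 concerns only the model without scalars. The existence of black holes with $SO(6)$ holonomy in maximal gauged supergravity remains open.
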